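\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{hyperref}

\def\dra{\dashrightarrow}
\def\vol{\mathop{\rm vol}\nolimits}
\def\tr{\mathop{\rm tr}\nolimits}
\def\pr{\mathop{\rm pr}\nolimits}
\def\Ker{\mathop{\rm Ker}\nolimits}
\def\C{{\bf C}}
\def\N{{\bf N}}
\def\Q{{\bf Q}}
\def\R{{\bf R}}
\def\Z{{\bf Z}}
\def\one{{\bf 1}}
\def\cF{{\mathcal F}}
\def\cJ{{\mathcal J}}
\def\cX{{\mathcal X}}
\def\tX{{\widetilde X}}
\def\tY{{\widetilde Y}}
\def\tW{{\widetilde W}}
\def\tw{{\widetilde w}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\begin{document}
\title[Plurigenera and maximal Albanese dimension]{On the ratio of the plurigenera of two varieties of maximal Albanese dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $f:X\to Y$ be a surjective morphism of smooth complex projective varieties with $\kappa(Y)\ge0$. Suppose that
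\begin{itemize}
\item[$(*)$] $f$ is generically finite, or $X$ has maximal Albanese dimension.
\end{itemize}
The plurigenera then satisfy $P_m(X)\ge P_m(Y)$, and $f$ induces a dominant map $I(f):I(X)\dra I(Y)$ between the bases of the Iitaka fibrations. We always take these bases to be smooth and projective.

Consider the case where $f$ is generically finite, $Y$ has maximal Albanese dimension, and $P_m(X)=P_m(Y)$ for some $m\ge2$. Hacon and Pardini showed that $I(f)$ then has connected fibers (\cite{HP}, Theorem 3.2). Jiang showed that $I(f)$ is even birational, and that $f$ is birationally a quotient by a finite abelian group (\cite{J}, Theorem 1). The other theorem of \cite{J}, on pluricanonical maps, was brought to its optimal form in \cite{JLT}. We return here to the first one. Its conclusion holds as soon as the ratio $P_m(X)/P_m(Y)$ is below an explicit threshold, and the birationality of $I(f)$ does not require $X$ and $Y$ to have the same dimension.

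\medskip
\noindent{\bf Theorem 1} {\em Let $f:X\to Y$ be a surjective morphism of smooth complex projective varieties of maximal Albanese dimension. If
$$P_m(X)<\Big(1+\Big(1-\frac1m\Big)^{\kappa(Y)}\Big)P_m(Y)$$
for some $m\ge2$, then $I(f)$ is birational. If in addition $\dim X=\dim Y$, then $f$ is birationally a quotient by a finite abelian group.

For every even $m$ and every positive value of $\kappa(Y)$, the conclusion fails if equality is allowed.}
\medskip

This follows from an inequality which needs no holomorphic $1$-forms. Following Koll\'ar \cite{Ko}, a smooth projective variety has {\em generically large fundamental group} if no positive-dimensional compact irreducible analytic subset of its universal cover passes through a very general point. We say that $Y$ is {\em almost a product} if some finite \'etale cover of $Y$ is birational to the product of a variety of general type and a variety of Kodaira dimension $0$. When $Y$ has maximal Albanese dimension, it is almost a product and $I(Y)$ has generically large fundamental group (see \S\ref{bir}).

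\medskip
\noindent{\bf Theorem 2} {\em Let $f:X\to Y$ be as in $(*)$, and assume that $I(Y)$ has generically large fundamental group. Let $X_w$ be a general fiber of a smooth model of $X\dra I(Y)$, and let $m\ge2$. Then
\begin{equation}\label{main}
P_m(X)\ \ge\ \Big(1+(r-1)\Big(1-\frac1m\Big)^{\kappa(Y)}\Big)P_m(Y)
\end{equation}
in each of the following cases:
\begin{itemize}
\item[a)] $r$ is the number of connected components of $X_w$;
\item[b)] $Y$ is almost a product and $r=h^0(X_w,\omega_{X_w}^m)$.
\end{itemize}
In case {\rm b)}, equality is attained for all values of $m\ge2$, $\kappa(Y)\ge1$, and $r\ge2$. In case {\rm a)}, it is attained with $r=2$ for all values of $m\ge2$ and $\kappa(Y)\ge1$.}
\medskip

When $\kappa(X)=\kappa(Y)$, the integer $r$ in a) is the degree of $I(f)$. For instance, if $Y$ is an $n$-fold of general type with generically large fundamental group and $f$ is generically finite, then
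$$\deg f\le 1+2^n\,\frac{P_2(X)-P_2(Y)}{P_2(Y)}.$$
The fundamental group need not be residually finite. On the other hand, the hypothesis must be put on $I(Y)$ and not on $Y$ (Example \ref{e3}). We do not determine the best constant in Theorem 1 for odd $m$, nor the best constant for varieties of general type (see Remark \ref{gt}).

The proof compares the leading terms of square-integrable pluricanonical forms on infinite covers of $X$ and $Y$, along a sparse random set of fibers. This set defines a convex set $\Delta\subset\R^{\kappa(Y)}$. The leading exponents of the forms coming from $Y$ lie in $m\Delta$, whereas each interior lattice point of $(m-1)\Delta$ produces $r-1$ further forms for $X$. Since $\Delta$ can be made very large, lattice points can be counted by volume.

Several ingredients come from earlier work. The use of Poincar\'e series and of the $L^2$-index theorem to study plurigenera is taken from \cite{Ko}. The set $\Delta$ is a variant of the Okounkov body \cite{LM}, in the multipoint form introduced by Trusiani \cite{T}. The degeneration in the proof of Lemma \ref{ext} is of the kind considered in \cite{A}. He, Testorf, and Wang \cite{HTW} combined such degenerations with $L^2$-extension to obtain adjoint sections on a compact manifold when $(1,\dots,1)$ is interior to an Okounkov body. Lemma \ref{cube} is an analog for infinite covers of the growth of Seshadri constants proved in \cite{DD}, and our upper estimate for $P_m(Y)$ plays the role of Barja's Clifford--Severi inequality \cite{B}.

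Section \ref{cov} expresses plurigenera as dimensions of Hilbert spaces. The inequality (\ref{main}) is proved in Section \ref{ineq}, and we deduce the first part of Theorem 1 from it in Section \ref{bir}. The examples of Section \ref{exa} establish the assertions of optimality.

All varieties are complex. A singular metric on a $\Q$-line bundle is denoted by its local weights $\varphi$, so that the squared norm of $s$ is $|s|^2e^{-\varphi}$. It is {\em semipositive} if these weights are plurisubharmonic, and $\cJ(\varphi)$ is then its multiplier ideal.

\section{Plurigenera and infinite covers}\label{cov}

On a cover of a compact manifold, the words ``bounded'' and ``$L^2$'' refer to smooth metrics pulled back from the base, and $H^0_{(2)}$ denotes the Hilbert space of holomorphic $L^2$ sections. Above a small ball of the base, such a section is a family $(s_\gamma)$ of holomorphic functions, and the mean value inequality gives $\sum_\gamma\sup|s_\gamma|^2<\infty$. In particular, the section is bounded and tends to $0$ at infinity.

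Let $Y$ be a smooth projective variety with $\kappa(Y)\ge1$. Its canonical ring is finitely generated \cite{BCHM}. After blowing up $Y$, we therefore have a model $h:Y\to W$ of the Iitaka fibration with $W$ smooth, an integer $l\ge2$, a free divisor $A$ on $W$ which defines a birational map, and an effective divisor $E$ on $Y$, such that
\begin{equation}\label{model}
|jlK_Y|=h^*|jA|+jE\qquad\text{for all }j\ge1.
\end{equation}
We write $s_E$ for the section defining $E$. The first lemma is close to the results of \cite{Ko} on varieties of general type; we need it in every Kodaira dimension.

\begin{lemm}\label{l2}
Let $\tW\to W$ be a Galois cover, possibly disconnected, with countable group $\Gamma$. Set $\tY=Y\times_W\tW$ and let $m\ge2$.
\begin{itemize}
\item[1)] For every $s\in H^0_{(2)}(\tY,mK_\tY)$, there is a bounded holomorphic section $\sigma$ of $mA$ on $\tW$ such that $s^l=h^*\sigma\cdot s_E^m$.
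\item[2)] The von Neumann dimension $\dim_\Gamma H^0_{(2)}(\tY,mK_\tY)$ equals $P_m(Y)$.
\end{itemize}
\end{lemm}

\begin{proof}
1) Assume $s\ne0$. Let $E_0$ be a component of $E$, of multiplicity $c$, with equation $x=0$ near a general point. There, $s$ is a family $(s_\gamma)$. Let $b$ be the smallest of the vanishing orders of the $s_\gamma$ along $E_0$, and put $t_\gamma=s_\gamma/x^b$. By the maximum principle, $\sum\sup|t_\gamma|^2<\infty$ on a smaller polydisc. Choose $y\in E_0$ in this polydisc at which some $t_\gamma$ is nonzero. The entire function $\tau\mapsto\prod_\gamma(1-t_\gamma(y)^l\tau)$ is not constant, so $\sum_\gamma t_\gamma(y)^{jl}\ne0$ for some $j\ge1$.

The Poincar\'e series $\sum_\gamma\gamma^*s^{jl}$ thus descends to a section of $jlmK_Y$ whose order along $E_0$ is exactly $jlb$. By (\ref{model}), we get $lb\ge mc$. Hence $s^l/s_E^m$ is holomorphic. It is bounded, because division by a fixed holomorphic function is continuous for locally uniform convergence. It descends to $\tW$ because the fibers of $h$ are compact and connected.

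2) Von Neumann dimension is unchanged by induction from a subgroup, so we may assume $\tW$ connected. Since $A$ is free and big, it has a singular metric $\varphi_A$ whose curvature dominates a K\"ahler form and such that $\exp(-\frac{m-1}{l}h^*\varphi_A)$ is locally integrable. Consider the metric
$$\varphi=\tfrac{m-1}{l}\big(h^*\varphi_A+\log|s_E|^2\big)$$
on $(m-1)K_Y$, and the sheaf $\cF=h_*(\omega_Y^m\otimes\cJ(\varphi))$. By 1), all holomorphic $L^2$ sections of $mK_\tY$ lie in the pull-back of $\cJ(\varphi)$, and the same holds for the trivial cover. In terms of the $L^2$-cohomology of coherent sheaves (\cite{CD}, \S3), this gives
$$H^0_{(2)}(\tY,mK_\tY)=H^0_{(2)}(\tW,\cF)\quad\text{and}\quad H^0(Y,mK_Y)=H^0(W,\cF).$$

We may assume $\cF\ne0$. This sheaf is then torsion-free of rank $1$, and we write $\cF^{**}=\omega_W\otimes N$. The theorem on positivity of direct images (\cite{BP}, \cite{PT}; see \cite{HPS}, Theorem 21.1) says that, for a projective surjective morphism $h$ and a semipositive metric $\varphi$, integration of $|\cdot|^2e^{-\varphi}$ along the fibers defines a semipositive singular metric on the direct image of the relative adjoint bundle twisted by $\cJ(\varphi)$. We obtain a metric $\chi$ on $N$. Applying the theorem over coordinate balls to $\varphi-\varepsilon h^*|z|^2$, with $\varepsilon>0$ small, we see that the curvature of $\chi$ dominates a K\"ahler form. By Fubini's theorem, and since holomorphic $L^2$ forms extend across analytic subsets,
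$$\cF=\omega_W\otimes N\otimes\cJ(\chi).$$
Nadel's vanishing theorem and its version for covers (\cite{CD}, \S4) give $H^i(W,\cF)=0$ and $H^i_{(2)}(\tW,\cF)=0$ for $i>0$. We conclude with the $L^2$-index theorem for coherent sheaves (\cite{CD}, \cite{E}), which states that $\sum_i(-1)^i\dim_\Gamma H^i_{(2)}(\tW,\cF)=\sum_i(-1)^ih^i(W,\cF)$.
\end{proof}

We will also use Murray and von Neumann's dimension for subspaces which are invariant only in law. Let $\Xi=[0,1]^\Gamma$, with the product probability measure and the action $(\gamma\xi)_{\gamma'}=\xi_{\gamma^{-1}\gamma'}$. We consider Hilbert spaces $\ell^2(\Gamma,H)$ with $H$ separable, and we denote by $p_\gamma$ the projection onto the summand indexed by $\gamma$. The measurable $L^2$ sections on a $\Gamma$-cover form such a space.

A {\em random operator} is an essentially bounded measurable family of operators $(T_\xi)_{\xi\in\Xi}$ with $T_{\gamma\xi}=\gamma T_\xi\gamma^{-1}$. A {\em random subspace} $F$ is the image of a random orthogonal projection $\pr_F$, and its dimension is
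$$\dim F=\int_\Xi\tr(p_1\pr_Fp_1)\,d\xi.$$
This dimension is additive on countable orthogonal sums, and it is $\dim_\Gamma F$ when $F$ does not depend on $\xi$.

\begin{lemm}\label{rank}
If $F$ is a random subspace and $T$ is a random operator, then $F\cap\Ker T$ and $\overline{T(F)}$ are random subspaces, and
$$\dim F=\dim(F\cap\Ker T)+\dim\overline{T(F)}.$$
\end{lemm}

\begin{proof}
The partial isometry $U$ in the polar decomposition of $T\circ\pr_F$ is a random operator. The projection $U^*U$ has as its image the orthogonal complement of $F\cap\Ker T$ in $F$, and $UU^*$ has image $\overline{T(F)}$. These two subspaces have the same dimension, because the invariance of the measure gives
$$\sum_\gamma\int_\Xi\|p_\gamma Up_1\|^2d\xi=\sum_\gamma\int_\Xi\|p_1Up_{\gamma^{-1}}\|^2d\xi$$
for the Hilbert--Schmidt norms.
\end{proof}

\section{Proof of the inequality}\label{ineq}

Let $f:X\to Y$ and $m$ be as in Theorem 2, and set $n=\kappa(Y)$. The hypotheses are birationally invariant. By $(*)$, there is a nonzero map $f^*\omega_Y\to\omega_X$: pull back forms and take the wedge product with $\dim X-\dim Y$ general holomorphic $1$-forms on $X$. Its powers embed the canonical ring of $Y$ in that of $X$, and this defines $I(f)$.

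If $n=0$, then $X_w=X$ and $P_m(Y)\le1$, so (\ref{main}) is clear. Assume $n\ge1$. We choose a model $h:Y\to W$ as in (\ref{model}), then a model $X\to V$ of the same kind for $X$, such that $f$ and $I(f):V\to W$ are morphisms. We set $k=h\circ f$ and fix a map $f^*\omega_Y\to\omega_X$ on these models. We may assume $h_*\omega_Y^m\ne0$, since otherwise $P_m(Y)=0$. This sheaf then has rank $1$. Fix a nonzero rational section $\theta$ of it, and denote also by $\theta$ its image in $k_*\omega_X^m$.

Let $\tW$ be the universal cover of $W$, with infinite group $\Gamma$. Let $\tX$ and $\tY$ be its pull-backs to $X$ and $Y$, and set
$$H_X=H^0_{(2)}(\tX,mK_\tX),\qquad H_Y=H^0_{(2)}(\tY,mK_\tY).$$
There is a bounded equivariant injection $H_Y\to H_X$. By Lemma \ref{l2}, applied to $X\to V$ and to $Y\to W$,
\begin{equation}\label{dims}
\dim_\Gamma H_X=P_m(X),\qquad\dim_\Gamma H_Y=P_m(Y).
\end{equation}

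Fix a very general point $w\in W$ and a point $\tw\in\tW$ above it. In particular, near $w$, the morphisms $h$ and $k$ are smooth, $k_*\omega_X^m$ is locally free with fiber
$$M:=H^0(X_w,\omega_X^m|_{X_w})\simeq H^0(X_w,\omega_{X_w}^m)$$
at $w$, and $\theta$ generates $h_*\omega_Y^m$. Moreover, $\theta$ vanishes identically on no component of $X_w$, and the rational section $\theta^l/s_E^m$ of $mA$ has neither a zero nor a pole at $w$. Choose an affine neighborhood $W^0$ of $w$, over which $k$ is smooth and $A$ is trivial, and an \'etale map
$$z=(z_1,\dots,z_n):W^0\to\C^n\qquad\text{with}\quad z^{-1}(0)=\{w\}.$$
Near $w$, identify $k_*\omega_X^m$ with the trivial bundle with fiber $M$, in such a way that $\theta$ is constant. At each point $\gamma\tw$, a section $s\in H_X$ then has a Taylor expansion
$$s=\sum_{v\in\N^n}c_v(s,\gamma)z^v,\qquad c_v(s,\gamma)\in M.$$
For $s\in H_Y$, all the coefficients lie in $\C\theta$.

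Fix $\mu\in\R_{>0}^n$ with coordinates linearly independent over $\Q$, and write $u\prec v$ if $\mu\cdot u<\mu\cdot v$. This total order on $\N^n$ is compatible with addition, and each element has finitely many predecessors.

Let $\Pi$ be a subset of $\Gamma$ containing $1$. We say that a bounded holomorphic section $\sigma$ of $jA$ on $\tW$ has {\em exponent} $a\in\N^n$ if its Taylor coefficients of index $\prec a$ vanish at every point $\gamma\tw$ with $\gamma\in\Pi$, and its coefficient of index $a$ at $\tw$ is nonzero. Not every section has an exponent, but exponents add under multiplication. Define
$$\Delta(\Pi)\subset\R_{\ge0}^n$$
to be the convex hull of the points $a/(jl)$, where $j\ge1$ and $a$ is the exponent of a bounded section of $jA$. We do not need to know whether this set is bounded.

The proof rests on three lemmas. The first one is the only place where cases a) and b) differ.

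\begin{lemm}\label{metric}
There is a semipositive singular metric $\psi$ on $K_X-\frac1lk^*A$ such that, for $w$ general, $M$ contains $r$ linearly independent elements $\eta_1=\theta,\eta_2,\dots,\eta_r$ satisfying
\begin{equation}\label{int}
\int_{X_w}|\eta_i|^2e^{-(m-1)\psi}<\infty.
\end{equation}
\end{lemm}

We write $\one=(1,\dots,1)\in\N^n$.

\begin{lemm}\label{ext}
Let $\eta$ be one of the $\eta_i$, and let $v\in\N^n$ be such that $v+\one$ is interior to $(m-1)\Delta(\Pi)$. There exists $s\in H_X$ such that $c_v(s,1)=\eta$, and $c_u(s,\gamma)=0$ for all the other pairs $(u,\gamma)$ with $u\preceq v$ and $\gamma\in\Pi$.
\end{lemm}

For $B\subset\Gamma$, we say that $\Pi$ is {\em $B$-separated} if $\gamma^{-1}\gamma'\notin B$ for all distinct $\gamma,\gamma'\in\Pi$.

\begin{lemm}\label{cube}
For each integer $R\ge2$, there is a finite subset $B=B^{-1}$ of $\Gamma$, containing $1$, such that $[0,R]^n\subset\Delta(\Pi)$ for every $B$-separated set $\Pi$ containing $1$.
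\end{lemm}

We postpone their proofs and deduce (\ref{main}). Fix $R$, take $B$ as in Lemma \ref{cube}, and set, for $\xi\in\Xi$,
$$\Pi_\xi=\{\gamma\in\Gamma:\ \xi_\gamma>\xi_{\gamma\beta}\ \text{for all }\beta\in B\setminus\{1\}\}.$$
This set is $B$-separated, and $\Pi_{\gamma\xi}=\gamma\Pi_\xi$. It is almost surely nonempty, because each $\gamma$ belongs to it with probability $1/|B|$, and $\Gamma$ contains infinitely many disjoint translates $\gamma B$.

Give $M$ a hermitian product for which $\eta_1,\dots,\eta_r$ are part of an orthonormal basis $(\eta_i)$. For $v\in\N^n$, consider the random subspace
$$F_v^X=\{s\in H_X:\ c_u(s,\gamma)=0\text{ for all }u\prec v\text{ and }\gamma\in\Pi_\xi\}.$$
Let $T_v:H_X\to\ell^2(\Gamma,M)$ send $s$ to the sequence equal to $c_v(s,\gamma)$ for $\gamma\in\Pi_\xi$ and to $0$ elsewhere. By Cauchy's estimates, it is a random operator (extend it by $0$ on the orthogonal complement of $H_X$). Let $G_v^X$ be the closure of $T_v(F_v^X)$. Define $F_v^Y\subset H_Y$ and $G_v^Y$ in the same way. Then
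\begin{equation}\label{incl}
G_v^Y\subset G_v^X\cap\ell^2(\Gamma,\C\theta).
\end{equation}
The kernel of $T_v$ on $F_v^X$ is $F_{v'}^X$, where $v'$ is the successor of $v$. Since every component of $\tX$ maps onto $\tW$, we have $\bigcap_vF_v^X=0$ almost surely. The same holds for $Y$. Lemma \ref{rank} and (\ref{dims}) therefore give
$$P_m(X)=\sum_v\dim G_v^X,\qquad P_m(Y)=\sum_v\dim G_v^Y.$$

Let $\delta_i\in\ell^2(\Gamma,M)$ be the sequence equal to $\eta_i$ at $1$ and to $0$ elsewhere. A random subspace $G$ of $\ell^2(\Gamma,M)$ has dimension $\int_\Xi\sum_i\|\pr_G\delta_i\|^2d\xi$. Set
$$\alpha(\xi)=\sum_v\|\pr_{G_v^Y}\delta_1\|^2,\qquad\beta(\xi)=\sum_v\sum_{i=2}^r\|\pr_{G_v^X}\delta_i\|^2.$$
By (\ref{incl}),
\begin{equation}\label{ab}
P_m(Y)=\int_\Xi\alpha\,d\xi,\qquad P_m(X)\ge P_m(Y)+\int_\Xi\beta\,d\xi.
\end{equation}

We compare $\alpha$ and $\beta$ pointwise. If $1\notin\Pi_\xi$, then $\alpha(\xi)=0$. Assume $1\in\Pi_\xi$, and write $\Delta=\Delta(\Pi_\xi)$, with interior $\Delta^\circ$. By Lemma \ref{cube}, we have $[0,1]^n\subset\frac1R\Delta$.

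If $\pr_{G_v^Y}\delta_1\ne0$, there is $s\in F_v^Y$ with $c_v(s,1)\ne0$. The bounded section of $mA$ attached to $s$ by Lemma \ref{l2} has exponent $lv$, so $v\in m\Delta$. The cubes $v+[0,1)^n$, for these $v$, are disjoint and contained in $(m+\frac1R)\Delta$. Hence
\begin{equation}\label{up}
\alpha(\xi)\le\Big(m+\frac1R\Big)^n\vol(\Delta).
\end{equation}

On the other hand, each lattice point of $(m-1)\Delta^\circ$ has positive coordinates, so it can be written $v+\one$ with $v\in\N^n$. By Lemma \ref{ext}, the vectors $\delta_2,\dots,\delta_r$ then belong to $G_v^X$. If $x\in(m-1-\frac1R)\Delta^\circ$, rounding up its coordinates gives a lattice point of $(m-1)\Delta^\circ$. The number of these lattice points is thus at least the volume of $(m-1-\frac1R)\Delta$, and
\begin{equation}\label{low}
\beta(\xi)\ge(r-1)\Big(m-1-\frac1R\Big)^n\vol(\Delta).
\end{equation}

In all cases, including when $\vol(\Delta)$ is infinite, we obtain
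$$\beta(\xi)\ge(r-1)\Big(\frac{m-1-1/R}{m+1/R}\Big)^n\alpha(\xi).$$
We integrate, use (\ref{ab}), and let $R$ tend to infinity. This gives (\ref{main}).

\medskip
It remains to prove the three lemmas.

\begin{proof}[Proof of Lemma \ref{metric}]
If $|\eta|^2e^{-m\psi}$ is bounded on a dense Zariski open subset of $X_w$, then $|\eta|^2e^{-(m-1)\psi}\le C|\eta|^{2/m}$ there, and $\eta$ satisfies (\ref{int}). We check this boundedness.

In case a), we have
$$K_X-\tfrac1lk^*A\sim_\Q D+\tfrac1lf^*E,$$
where $D$ is the divisor of the map $f^*\omega_Y\to\omega_X$. Let $\psi$ be the metric defined by this effective $\Q$-divisor. Near $X_w$, the divisor of $\theta$ is $m(D+\frac1lf^*E)$. So $|\eta|^2e^{-m\psi}$ is bounded whenever $\eta$ is the product of $\theta$ and a locally constant function on $X_w$. These elements form a space of dimension $r$ which contains $\theta$.

In case b), let $Y'\to Y$ be a finite \'etale cover birational to $W'\times Y_0$, with $W'$ smooth of general type and $\kappa(Y_0)=0$. Then $\dim W'=n$. For $j$ sufficiently divisible,
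$$H^0(W,jA)=H^0(Y,jlK_Y)\subset H^0(Y',jlK_{Y'})=H^0(W',jlK_{W'}).$$
After blowing up $W'$, the map $Y'\to W$ therefore factors rationally through a generically finite morphism $b':W'\to W$, and $b'^*|jA|$ is the moving part of a subsystem of $|jlK_{W'}|$. Thus $K_{W'}-\frac1lb'^*A$ is $\Q$-linearly equivalent to an effective $\Q$-divisor.

Let $X'$ be a component of $X\times_YY'$. Taking smooth models of the Stein factorization of $X'\dra W'$, we get a birational morphism $X''\to X'$, a fibration $X''\to W''$, and a generically finite morphism $W''\to W'$. Let $b:W''\to W$ be the induced morphism. Again, $K_{W''}-\frac1lb^*A$ is $\Q$-linearly equivalent to an effective $\Q$-divisor $D''$.

The general fiber of $X''\to W''$ carries a nonzero $m$-canonical form, namely the pull-back of $\theta$. Hence $K_{X''/W''}$ carries the $m$-th Narasimhan--Simha metric $\psi_0$. It is semipositive, and on a general fiber it is given by
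$$e^{m\psi_0}=\sup\Big\{|\eta|^2:\ \int|\eta|^{2/m}\le1\Big\},$$
where $\eta$ runs through the $m$-canonical forms on that fiber (\cite{BP}, \cite{PT}; see \cite{HPS}, \S\S27--28). Adding the pull-back of the metric defined by $D''$, we get a semipositive metric $\psi''$ on the difference of $K_{X''}$ and the pull-back of $\frac1lA$. For $w$ general and every $\eta\in M$, the function $|\eta|^2e^{-m\psi''}$ is bounded on the fiber of $X''$ over $w$.

The morphism $X''\to X$ is finite and \'etale over the complement of a closed subset of codimension at least $2$. On this complement, let $\psi$ be the maximum of the values of $\psi''$ on the different sheets. This semipositive metric extends to $X$, and it has the required property for every $\eta\in M$.
\end{proof}

For the next proof, we recall the theorem of Ohsawa and Takegoshi \cite{OT}. Let $\cX$ be a Stein manifold, $\Phi$ a plurisubharmonic function on $\cX$, and $t$ a bounded holomorphic function with $dt\ne0$ along $\cX_0=\{t=0\}$. If $S_0$ is a holomorphic form of top degree on $\cX_0$ with $\int_{\cX_0}|S_0|^2e^{-\Phi}<\infty$, there is a holomorphic form $S$ of top degree on $\cX$ with $\int_\cX|S|^2e^{-\Phi}<\infty$ and $S=S_0\wedge dt$ along $\cX_0$.

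\begin{proof}[Proof of Lemma \ref{ext}]
An interior point of the convex hull of a set is interior to the convex hull of a finite subset. After taking powers, we thus find bounded sections $\sigma_0,\dots,\sigma_N$ of a single bundle $jA$, with exponents $a_0,\dots,a_N$, such that
\begin{equation}\label{hull}
v+\one\ \text{ is interior to the convex hull of }ca_0,\dots,ca_N,
\end{equation}
where $c=\frac{m-1}{jl}$. We may assume that $\sigma_0$ is the pull-back of a section on $W$ which does not vanish at $w$.

Choose $\lambda\in\Z_{>0}^n$ such that, for $a\in\{v,a_0,\dots,a_N\}$ and all $u\in\N^n\setminus\{a\}$, the number $\lambda\cdot(u-a)$ is nonzero and has the sign of $\mu\cdot(u-a)$. A multiple of a close rational approximation of $\mu$ will do, since for such approximations both numbers are positive for all $u$ outside a fixed finite set.

\medskip{\em The degeneration.} Let $X^0\subset k^{-1}(W^0)$ be an affine open set which meets every component of $X_w$ and on which $\omega_X$ is trivial. Set $X_w^0=X^0\cap X_w$. The inverse image $\tX^0\subset\tX$ is a cover of a Stein manifold, hence is Stein. We regard the $z_i$ as functions on $\tX^0$. They define a submersion, so
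$$\cX'=\{(x,\zeta,t)\in\tX^0\times\C^n\times\C:\ |t|<1,\ z_i(x)=t^{\lambda_i}\zeta_i\ \text{ for }1\le i\le n\}$$
is a Stein manifold on which $(\zeta,t)$ is a submersion. The locus $t\ne0$ is the product of $\tX^0$ and the punctured disc. The locus $t=0$ is a disjoint union of copies of $X_w^0\times\C^n$, one for each point $\gamma\tw$. Remove the copies with $\gamma\notin\Pi$. Since they form a hypersurface, the remaining manifold $\cX$ is Stein.

We trivialize $A$ on $W^0$ and $(m-1)K_X$ on $X^0$. Then $(m-1)\psi$ and the $\sigma_i$ become functions on $\cX$, and $m$-canonical forms on $\tX^0$ become forms of top degree. By the definition of exponents and the choice of $\lambda$, the function $t^{-\lambda\cdot a_i}\sigma_i$ is holomorphic on $\cX$. On the copy indexed by $1$, it restricts to $b_i\zeta^{a_i}$ with $b_i\in\C^*$. Therefore
$$\Phi=(m-1)\psi+c\log\sum_{i=0}^N|t^{-\lambda\cdot a_i}\sigma_i|^2$$
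is plurisubharmonic on $\cX$. By the choice of $\sigma_0$, and by (\ref{int}) for $\theta$, it is not identically $-\infty$ on any component of $\cX_0$.

\medskip{\em The extension.} Let $S_0$ be the form equal to $\zeta^v\eta\wedge d\zeta$ on the copy indexed by $1$ and to $0$ on the other copies, where $d\zeta=d\zeta_1\wedge\dots\wedge d\zeta_n$. Its squared norm is the product of the integral (\ref{int}) and of
$$\int_{\C^n}\frac{|\zeta^v|^2\,|d\zeta|^2}{\big(\sum_i|b_i\zeta^{a_i}|^2\big)^c}\ \le\ C\int_{\R^n}\exp\Big(-\max_i\,(ca_i-v-\one)\cdot y\Big)\,dy,$$
where $y=(\log|\zeta_1|^2,\dots,\log|\zeta_n|^2)$. By (\ref{hull}), the maximum is at least $\varepsilon|y|$ for some $\varepsilon>0$, so this integral converges. Hence $S_0\wedge dt$ extends to a form $S$ of finite norm on $\cX$.

The unit circle acts on $\cX$ by
$$\tau\cdot(x,\zeta,t)=(x,\tau^{-\lambda_1}\zeta_1,\dots,\tau^{-\lambda_n}\zeta_n,\tau t).$$
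This action preserves $\Phi$ and multiplies $S_0\wedge dt$ by $\tau^{1-\lambda\cdot(v+\one)}$. After averaging against this character, we may assume that $S$ transforms in the same way. On the locus $t\ne0$, this means that
$$S=t^{-\lambda\cdot(v+\one)}\,s\wedge dt,$$
where $s$ is a holomorphic section of $mK_\tX$ on $\tX^0$ which does not depend on $t$.

The $\sigma_i$ are bounded, and $\psi$ is bounded above by a smooth metric on the compact manifold $X$. So, for $\frac12<|t|<1$, the weight $\Phi$ is bounded above by the pull-back of a smooth metric on $(m-1)K_X$. It follows that $s$ is $L^2$. It therefore extends to an element of $H_X$.

\medskip{\em The leading terms.} We have $dz\wedge dt=t^{\lambda\cdot\one}d\zeta\wedge dt$. Near the copy indexed by $\gamma\in\Pi$, we get
$$S=\sum_{u\in\N^n}t^{\lambda\cdot(u-v)}\zeta^u\,c_u(s,\gamma)\wedge d\zeta\wedge dt,$$
where the elements of $M$ are extended to the nearby fibers by our trivialization. A nonzero polynomial in $\zeta$ with coefficients in $M$ does not vanish identically on $X_w^0\times\C^n$. Since $S$ is holomorphic, we conclude that $c_u(s,\gamma)=0$ whenever $\lambda\cdot u<\lambda\cdot v$, that is, whenever $u\prec v$. The value of $S$ along $t=0$ is then $\zeta^vc_v(s,\gamma)\wedge d\zeta\wedge dt$. Comparing with $S_0$, we find $c_v(s,1)=\eta$, and $c_v(s,\gamma)=0$ for $\gamma\in\Pi\setminus\{1\}$.
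\end{proof}

\begin{proof}[Proof of Lemma \ref{cube}]
We use H\"ormander's estimates with singular weights on the complete K\"ahler manifold $\tW$ (see \cite{D}). They show first that, for a sufficiently ample line bundle $L$ on $W$, the elements of $H^0_{(2)}(\tW,L)$ have no common zero. Fix a smooth metric $\varphi_L$ on $L$ with positive curvature. Since $A$ is big, we may also fix $j_0\ge1$ and a nonzero section $\rho$ of $j_0A-K_W-2L$. These choices do not depend on $w$, so we may assume $\rho(w)\ne0$.

Let $\nu$ be a positive integer, and let $H'\subset H^0_{(2)}(\tW,L)$ be the closed subspace of sections vanishing to order at least $\nu+n$ at $\tw$. It has finite codimension. The Bergman function $\sum_i|\sigma_i|^2e^{-\varphi_L}$ of an orthonormal basis $(\sigma_i)$ of $H^0_{(2)}(\tW,L)$ is continuous, positive, and $\Gamma$-invariant, so it has a positive lower bound. At a common zero of $H'$, it equals the corresponding finite sum over an orthonormal basis of $H'^\perp$, and this sum tends to $0$ at infinity. Hence the common zero locus of $H'$ is compact. Since $W$ has generically large fundamental group and $w$ is very general, $\tw$ is an isolated point of this locus.

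Choose finitely many $\tau_i\in H'$ whose only common zero in a small closed ball $\overline U$ around $\tw$ is $\tw$. Scale them so that
$$g=\log\sum_i|\tau_i|^2e^{-\varphi_L}$$
is positive on $\partial U$. Let $g'$ be equal to $g$ on $U$ and to $\max(g,0)$ outside $U$. Then $\varphi_L+g'$ is semipositive. Since $g$ tends to $-\infty$ at infinity, the support $Q$ of $g'$ is compact. Set
$$B=\{\gamma\in\Gamma:\ \gamma Q\cap Q\ne\emptyset\}.$$

If $\Pi$ is $B$-separated and contains $1$, the sets $\gamma Q$, for $\gamma\in\Pi$, are disjoint. The metric
$$2\varphi_L+\sum_{\gamma\in\Pi}g'\circ\gamma^{-1}$$
on $2L$ is therefore bounded above by $2\varphi_L$ plus a constant, and its curvature is at least that of $\varphi_L$. It is smooth on $U\setminus\{\tw\}$. At each $\gamma\tw$ with $\gamma\in\Pi$, the germs in its multiplier ideal vanish to order $>\nu$. Cut off, inside $U$, a local section of $K_W+2L$ near $\tw$, and correct it by solving the $\bar\partial$-equation with this weight. We obtain a holomorphic $L^2$ section of $K_W+2L$ on $\tW$, with any prescribed $\nu$-jet at $\tw$ and with zero $\nu$-jet at the other points $\gamma\tw$, $\gamma\in\Pi$.

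Take $\nu$ so large that every $u\preceq j_0lR\,\one$ satisfies $u_1+\dots+u_n\le\nu$. After multiplying by $\rho$, we see that each vertex of $[0,j_0lR]^n$ is the exponent of a bounded section of $j_0A$. Thus $[0,R]^n\subset\Delta(\Pi)$.
\end{proof}

\section{Birationality of $I(f)$ and structure of $f$}\label{bir}

We now take $f:X\to Y$ as in Theorem 1, and keep the notation $V$, $W$, and $X_w$.

The variety $W$ has maximal Albanese dimension (\cite{HP}, Proposition 2.1). Its universal cover maps to a vector space, and this map is an immersion at a general point. Hence $W$ has generically large fundamental group. By Kawamata's theorem (\cite{Ka}, Theorem 13), a normal variety which is finite over a subvariety of an abelian variety has a finite \'etale cover which is the product of an abelian variety and a variety of general type. Applying this to the Stein factorization of the Albanese map of $Y$, we see that $Y$ is almost a product.

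Case b) of Theorem 2 therefore applies. Together with the assumed inequality, it gives
$$h^0(X_w,\omega_{X_w}^m)\le1.$$
Each component of $X_w$ has maximal Albanese dimension, so it has a nonzero canonical form. Hence $X_w$ is connected and $P_1(X_w)=P_2(X_w)=1$. A variety of maximal Albanese dimension with these plurigenera is birational to an abelian variety (\cite{CH}, Theorem 3.2). The easy addition inequality now gives
$$\dim V=\kappa(X)\le\kappa(X_w)+\dim W=\dim W.$$
Thus $I(f):V\to W$ is generically finite with connected general fiber, that is, birational.

Assume moreover that $\dim X=\dim Y$. Jiang's description of $f$ as a quotient by a finite abelian group (\cite{J}, Theorem 2.1) uses the hypothesis on plurigenera only through the birationality of $I(f)$, so it applies without change. The reason is that $X_w\to Y_w$ is birationally an isogeny, with group $H_1(Y_w,\Z)/H_1(X_w,\Z)$. Both lattices embed in the first homology group of the Albanese variety of $Y$. The monodromy therefore acts trivially on this group, and its action on the general fibers comes from a birational action on $X$.

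This proves Theorem 1, except for the last assertion, which is Example \ref{e1}.

\section{Examples}\label{exa}

Let $(A,\Theta)$ be a principally polarized abelian variety of dimension $n\ge1$. Let $Z\to A$ be the double cover defined by $\Theta$ and a smooth divisor in $|2\Theta|$, and let $\sigma$ be its involution. The divisor $K_Z$ is the pull-back of $\Theta$, and
\begin{equation}\label{split}
H^0(Z,mK_Z)=H^0(A,m\Theta)\oplus H^0(A,(m-1)\Theta).
\end{equation}
For $m\ge2$, the two summands have dimensions $m^n$ and $(m-1)^n$, and $\sigma$ acts on them by $(-1)^m$ and $(-1)^{m-1}$ respectively.

\begin{exam}\label{e1}\upshape
Let $C$ be an elliptic curve and let $\tau$ be a translation of order $2$. Set
$$X=Z\times C,\qquad Y=X/(\sigma,\tau).$$
Both varieties are smooth of maximal Albanese dimension, and $I(f)$ is the double cover $Z\to A$. For $m$ even, (\ref{split}) gives
$$P_m(Y)=m^n,\qquad P_m(X)=m^n+(m-1)^n.$$
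So the constant in Theorem 1 is optimal for even $m$.

Now replace $(C,\tau)$ by a K3 surface with an Enriques involution, which acts by $-1$ on the $2$-form. We still have $I(Y)=A$, and the two formulas hold for all $m\ge2$. This gives equality in case a) of Theorem 2, with $r=2$.
\end{exam}

\begin{exam}\label{e2}\upshape
We realize equality in case b) for any given $m\ge2$ and $r\ge2$. Let $N\ge m+r+2$ be a multiple of $2m$, and let
$$T=\{x_1^N+\dots+x_N^N=0\}\subset{\bf P}^{N-1}.$$
It has a nowhere vanishing canonical form $\Omega$. Let $T'\subset{\bf P}^N$ be the double cover of $T$ with equation $u^2=x_1x_2$. Its branch divisor has simple normal crossings, so $T'$ has canonical singularities. It is a complete intersection, and its canonical divisor is a hyperplane section. Hence $H^0(T',mK_{T'})$ is spanned by the forms $q\,u^{-m}\Omega^m$, where $q$ is a monomial of degree $m$ in $x_1,\dots,x_N,u$.

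Let $G$ be the group of tuples $\zeta=(\zeta_1,\dots,\zeta_N)$ of $N$-th roots of unity such that
$$\zeta_1\zeta_2=1,\qquad\zeta_3^m=\dots=\zeta_{r+1}^m=\zeta_1\cdots\zeta_N\in\{\pm1\}.$$
The common sign defines a surjective character $\epsilon:G\to\{\pm1\}$, with kernel $G_0$. The group $G$ acts on $T$ and $T'$ by scaling the $x_i$ and fixing $u$, and it multiplies $\Omega$ by $\epsilon$.

Consider a $G_0$-invariant monomial of degree $m$. The exponents of $x_{r+2},\dots,x_N$ must be equal, and there are more than $m$ of them, so they vanish. The exponents of $x_1$ and $x_2$ must be equal, and those of $x_3,\dots,x_{r+1}$ must be multiples of $m$. Since $x_1x_2=u^2$, the space $H^0(T',mK_{T'})^{G_0}$ has the basis
$$\Omega^m,\quad(x_3/u)^m\Omega^m,\ \dots,\ (x_{r+1}/u)^m\Omega^m.$$
The group $G$ acts on the first form by $\epsilon^m$, and on the $r-1$ others by $\epsilon^{m-1}$.

Let $G$ act on $Z$ through $\epsilon$ and $\sigma$, and faithfully by translations on an abelian variety $K$. Set
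$$Y=(Z\times T\times K)/G,$$
and let $X$ be a resolution of $(Z\times T'\times K)/G$. Both actions are free, so $Y$ is almost a product. We have $I(Y)=A$, and $X_w$ is birational to $(T'\times K)/G_0$, so that $P_m(X_w)=r$. Finally, (\ref{split}) gives
$$P_m(Y)=m^n,\qquad P_m(X)=m^n+(r-1)(m-1)^n.$$
This is equality in (\ref{main}), and the proof of Theorem 2 is complete.
\end{exam}

The next example shows that it is not enough in Theorem 2 for $Y$ itself to have generically large fundamental group.

\begin{exam}\label{e3}\upshape
Let $D$ be a curve of genus $2$ with hyperelliptic involution $\iota$, and let $C$ be an elliptic curve with a translation $\tau$ of order $2$. Set $X=D\times C$ and $Y=X/(\iota,\tau)$. The universal cover of $Y$ is the product of a disc and $\C$. Since $\iota$ acts trivially on $H^0(D,2K_D)$, we have $P_2(X)=P_2(Y)=3$. However, $I(f):D\to{\bf P}^1$ has degree $2$.
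\end{exam}

\begin{rema}\label{gt}\upshape
Even for varieties of general type and maximal Albanese dimension, the threshold must approach $1$ exponentially fast as the dimension grows. Let $Y$ be a resolution of $(Z\times Z)/(\sigma,\sigma)$, and let $X$ be a smooth model of $Z\times Z$ mapping to $Y$. The quotient has canonical singularities, and the quotient map is \'etale in codimension $1$. So (\ref{split}) gives
$$P_m(Y)=m^{2n}+(m-1)^{2n},\qquad P_m(X)-P_m(Y)=2m^n(m-1)^n.$$
Hence $P_m(X)/P_m(Y)<1+2(1-\frac1m)^{\kappa(Y)/2}$. We do not know whether the exponent $\kappa(Y)$ in Theorem 1 can be replaced by $\kappa(Y)/2$ when $Y$ is of general type.
\end{rema}

\end{document}
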